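# Exact steady states for a glass model with two heat baths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the spherical $p=2$ spin glass whose spins and couplings are attached to different thermostats, with temperature ratio $n$. No separation of time scales is assumed. For $n=2$ we find the nonequilibrium stationary distribution in closed form, for any number $N$ of spins. For every real $n>0$ the dynamics closes as $N\to\infty$. Its steady states and heat currents are given by eigenvalues of one explicit tridiagonal matrix. For $n\le2$ the steady state is unique and the current is analytic, so any nonzero rate of the couplings removes the static transition. For $n>2$ there is a purely kinetic transition, from coexisting attracting states to a single steady state.

---

Glassy systems contain motions on very different time scales, and slow variables need not share the temperature of fast ones. The simplest model of this situation is a spin glass with moving couplings. When they move infinitely slowly, their weight is proportional to the $n$th power of the spin partition function [1,2]. Saakian [3] asked for the heat current between the two levels and suggested that purely kinetic transitions may occur. He postulated a truncated Langevin equation with an auxiliary temperature and applied it to the spherical $p=2$ model.

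The two-time mean-field equations of the untruncated model were derived in [4] and analysed there for slow couplings. Leading corrections to the adiabatic state were studied in [5], and convergence to it in [6,7]. Related equations at a finite rate appear for plastic neural networks [8] and for spherical Boltzmann machines [9]. In [9], with the opposite sign of feedback and with data, a transition driven by the sampling rate is found. To my knowledge, the steady state of the two-bath glass has not been solved at a finite ratio of time scales. We solve it here for $p=2$.

Let $x$ be a unit vector in $\mathbb R^N$, $N\ge2$, so that the spins are $\sqrt N x_i$. Let $J$ be a real symmetric matrix, and

$$H=-\frac N2\,x^TJx+\frac{N}{4\kappa}\,{\rm tr}J^2 .\tag{1}$$

The spins have temperature $T=1/\beta$, the couplings have temperature $1/\kappa$, and $n=\kappa/\beta$. The Langevin dynamics has generator

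$$\mathcal L=S+\gamma\Big[\frac2N\Delta_J+\langle\kappa xx^T-J,\nabla_J\rangle\Big],\qquad S=\frac TN\Delta_x+\big(Jx-(x^TJx)x\big)\cdot\nabla_x .\tag{2}$$

Here $\langle A,B\rangle={\rm tr}AB$, the operator $\Delta_x$ is the Laplacian on the sphere, and $\gamma>0$ is the relaxation rate of the couplings. The adiabatic theory is the limit $\gamma\to0$.

The diffusion is elliptic and ${\rm tr}J^2$ is a Lyapunov function, so there is a unique stationary law. The heat given to the bath of the couplings is $-\langle\nabla_JH,\circ\, dJ\rangle$. The second term of (1) contributes a total derivative. Hence the stationary heat current per spin is

$$j_N=\frac\gamma2\big(\kappa-\mathbb E\,x^TJx\big).\tag{3}$$

We begin with a case that is solvable at finite size.

**(A)** *Let $n=2$ and $\alpha=\gamma\beta N/2$. For all $N,\beta,\gamma$, the stationary density is proportional to*

$$P(x,J)=e^{-\frac N4{\rm tr}J^2}\int_{|y|=1}|x\cdot y|^{\alpha}\,e^{\frac{N\beta}2(x^TJx+y^TJy)}\,dy .\tag{4}$$

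To prove this, write $P=\int F\Gamma\,dy$, where

$$F=|x\cdot y|^\alpha,\qquad \Gamma=e^{-\frac N4{\rm tr}J^2+\frac N2\langle A,J\rangle},\qquad A=\beta(xx^T+yy^T).$$

First take an arbitrary exponent $\alpha>2$. Then $\Delta_xF=\Delta_yF$, and the drift part of $S_xF$ equals $\alpha F\,[\,x^TJy/(x\cdot y)-x^TJx\,]$. Therefore

$$(S_x+\alpha\,x^TJx)F=(S_y+\alpha\,y^TJy)F.\tag{5}$$

This is a form of the known intertwining property of the cosine transform [10].

Both $S_x$ and $S_y$ are symmetric for the weight $\Gamma$. Thus the adjoint of $S$ acts by $S^*P=\int\Gamma S_xF\,dy$, while $\int\Gamma S_yF\,dy=0$. From (5),

$$S^*P=\alpha\int(y^TJy-x^TJx)\,F\Gamma\,dy.\tag{6}$$

A rotation of $y$ moves all dependence on $x$ into the smooth factor $\Gamma$. So $P$ is smooth, and both sides of (6) are analytic for ${\rm Re}\,\alpha>0$. Hence (6) holds for every $\alpha>0$.

The adjoint of the coupling part of (2), applied to $\Gamma$, gives

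$$\gamma\,{\rm div}_J\big[(A-\kappa xx^T)\Gamma\big]=\frac{\gamma N}2\,\langle A-\kappa xx^T,\,A-J\rangle\,\Gamma .\tag{7}$$

For $\kappa=2\beta$, the matrix $A-\kappa xx^T=\beta(yy^T-xx^T)$ is orthogonal to $A$. Then (7) equals $-\frac{\gamma\beta N}{2}(y^TJy-x^TJx)\Gamma$, and after integration against $F$ it cancels (6). Thus $\mathcal L^*P=0$. Since $P$ is integrable and the diffusion does not explode, (A) follows.

Completing the square in (4), we see that $J$ is the sum of $A$ and an independent matrix from the Gaussian orthogonal ensemble (GOE). The overlap $q=x\cdot y$ has density proportional to $|q|^\alpha(1-q^2)^{(N-3)/2}e^{N\beta^2q^2/2}$. Consequently

$$j_N=\frac{\gamma\beta}2\,\mathbb E(1-q^2)=\frac{\gamma\beta}2\,\frac{N-1}{N+\alpha}\;\frac{{}_1F_1\big(\frac{\alpha+1}2;\frac{\alpha+N}2+1;\frac{N\beta^2}2\big)}{{}_1F_1\big(\frac{\alpha+1}2;\frac{\alpha+N}2;\frac{N\beta^2}2\big)} .\tag{8}$$

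For large $N$, the variable $s=q^2$ concentrates at the maximum of the strictly concave function $\frac{\gamma\beta}2\ln s+\ln(1-s)+\beta^2s$. With $h=\beta(1-s)$ this gives

$$j_N\to\frac{\gamma h}2,\qquad h+\frac1h=\beta+T+\frac\gamma2,\qquad 0<h<1.\tag{9}$$

Now let $n>0$ be arbitrary. Our variable is the spectral measure $\rho$ of $J$ in the direction $x$. Put

$$g=x^T(z-J)^{-1}x=\int\frac{d\rho(\lambda)}{z-\lambda}=\sum_{k\ge0}u_kw^{k+1},\qquad z=w+\frac1w .\tag{10}$$

The $u_k$ are the averages over $\rho$ of the monic Chebyshev polynomials of the second kind on $[-2,2]$. In particular $u_0=1$ and $u_1=x^TJx$. If $\rho$ is supported in $[-\Lambda,\Lambda]$ with $\Lambda\ge2$, then $|u_k|\le\Lambda^k$. We write $\mu=T+u_1$ for the Lagrange multiplier of the spherical constraint.

**(B)** *Suppose that, with probability tending to one, $\|J_0\|$ is bounded by a constant. Suppose also that, in probability, the eigenvalue distribution of $J_0$ tends to the semicircle law and the initial measure $\rho$ tends to a given limit. Then on bounded time intervals each $u_k$ converges in probability to the corresponding coefficient of the unique solution of*

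$$\partial_tg+\gamma w\,\partial_wg=\gamma g+\gamma\kappa g^2+2(z-\mu)g-2(1-Tw).\tag{11}$$

*Uniqueness holds among solutions with $|u_k|\le\Lambda^k$ for some $\Lambda$ on each bounded time interval.*

Let $G=(z-J)^{-1}$ and $\tau={\rm tr}\,G/N$. We have $\Delta_xg=2N(\tau-g)$ and $\Delta_JG=G^3+N\tau G^2$. These give the exact identity

$$\mathcal Lg=\gamma\big[g+\kappa g^2+(z-2\tau)\partial_zg+N^{-1}\partial_z^2g\big]+2(z-\mu)g-2+2T\tau .\tag{12}$$

We read it as an identity between series in $1/z$. By (2),

$$J_t=J_t^0+\gamma\kappa\int_0^te^{-\gamma(t-s)}x_sx_s^T\,ds,\tag{13}$$

where $J^0$ is the matrix Ornstein–Uhlenbeck process started at $J_0$. This process preserves the semicircle law in the limit, and its norm stays bounded on bounded time intervals [11,12]. The last term of (13) is positive semidefinite, with trace at most $\kappa$. Hence $\|J_t\|$ stays bounded and $\tau\to w$.

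While $\|J_t\|$ is bounded, each $u_k$ has bounded drift and a martingale part with quadratic variation $O(1/N)$. So these processes are tight. Since $(z-2w)\partial_z=-w\partial_w$, every limit solves (11). In components, for $k\ge1$,

$$\dot u_k=-(\gamma k+2\mu)u_k+2u_{k+1}+2u_{k-1}+\gamma\kappa\sum_{i+l=k-1}u_iu_l .\tag{14}$$

Take two solutions bounded by $\Lambda^k$, with $\Lambda\ge2+\kappa$. Let $r=1/(5\Lambda)$ and $D=\sum_k|u_k-\tilde u_k|r^k$. Since $\sum_{k\ge1}|u_k|r^k\le1/4$, we obtain

$$\dot D\le\Big(-\gamma-2T+2\Lambda+\frac1{2r}+\frac2r+2r+\frac52\gamma\kappa r\Big)D\le\Big(15\Lambda-\frac\gamma2-2T\Big)D .\tag{15}$$

The term $1/(2r)$ comes from the difference of the two multipliers. Gronwall's inequality gives uniqueness, and (B) follows.

By a *steady state* we mean a compactly supported probability measure $\rho$ whose transform is a stationary solution of (11). Its heat current is

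$$j=\frac\gamma2(\kappa+T-\mu).\tag{16}$$

The stationary equation is a Riccati equation. The substitution $g=-w\psi'/(\kappa\psi)$, with $\psi(0)=1$, makes it linear:

$$\frac\gamma2w^2\psi''-(1-\mu w+w^2)\psi'-(\kappa-nw)\psi=0.\tag{17}$$

Write $\psi=1-\kappa\sum_{k\ge1}c_kw^k/k$ with $c_1=1$. Then (17) reads $Mc=\mu c$, where $M$ is the tridiagonal matrix

$$M_{kk}=\frac\kappa k-\frac\gamma2(k-1)+T\delta_{k1},\qquad M_{k,k+1}=1,\qquad M_{k+1,k}=1-\frac nk .\tag{18}$$

On $\ell^2$, the matrix $M$ differs from $-\frac\gamma2{\rm diag}(0,1,2,\dots)$ by an operator of norm at most $b=\kappa+T+n+2$. It therefore has compact resolvent. Its isolated eigenvalues, counted with multiplicity, are continuous in the parameters, and its simple eigenvalues are analytic [13].

For large $k$ an eigenvector satisfies $|c_k|\le(C/k)(|c_{k-1}|+|c_{k+1}|)$, and hence $\sup_{l\ge k}|c_l|\le(2C/k)|c_{k-1}|$. It decays factorially, locally uniformly in the parameters and $\mu$. The recurrence determines $c$ from $c_1$, so we can always take $c_1=1$. Thus each eigenvalue gives an entire function $\psi$, which depends continuously on the parameters and the eigenvalue.

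We call a real eigenvalue *admissible* if

$$B(w)=\frac{{\rm Im}\big[-w\psi'(w)\overline{\psi(w)}\,\big]}{{\rm Im}\,w}=\kappa|\psi|^2\,\frac{{\rm Im}\,g}{{\rm Im}\,w}\ \ge0\qquad(|w|\le1).\tag{19}$$

On the real axis $B$ is defined by continuity. Our main result is the following.

**(C)** *For all $\beta,n,\gamma>0$, the steady states correspond one to one with the admissible eigenvalues of $M$. There are finitely many, and at least one. Moreover:*

1. *If $n\le2$, or if $\gamma>4b$, the steady state is unique. Its multiplier $\mu$ is the eigenvalue of $M$ with largest real part, and the current (16) is analytic in the parameters.*
2. *If $n$ is an integer, every admissible $\mu$ is an eigenvalue of the upper left $n\times n$ block of $M$. The current is then algebraic, of degree at most $n$.*

For a steady state, $\psi$ is analytic near $0$. This is the only finite singular point of (17), so $\psi$ is entire and $c$ is an eigenvector. Also

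$$\frac{{\rm Im}\,g}{{\rm Im}\,w}=\int\frac{1-|w|^2}{|1-\lambda w+w^2|^2}\,d\rho(\lambda)>0\qquad(|w|<1),\tag{20}$$

which gives (19).

Conversely, assume (19). Then $g$ has no nonreal poles in the disc, and as a function of $z$ it maps the upper half plane to the lower one. It is analytic at infinity, with $zg\to1$. By the Nevanlinna representation, it is the transform of a compactly supported probability measure. This proves the correspondence.

The key step is that *admissibility implies $B>0$ on the whole closed disc*. There are three kinds of points to check, since (20) covers the interior away from the zeros of $\psi$.

- Let $\psi(w_0)=0$. The zero is simple by (17), so $g\simeq[\kappa(1-w/w_0)]^{-1}$. The sign condition forces $0<w_0\le1$. Then $B(w_0)=w_0\psi'(w_0)^2>0$.
- Let $w_0=e^{i\varphi}$ with $0<\varphi<\pi$, and suppose $B(w_0)=0$. Then ${\rm Im}\,g$ vanishes at $w_0$, so its outward derivative ${\rm Im}(w_0g')$ is nonpositive. But $g$ and $z$ are real there, and (11) gives $\gamma\,{\rm Im}(w_0g')=2T\sin\varphi>0$. This is a contradiction. The lower half circle follows by conjugation.
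- Let $w_0=\pm1$ with $\psi(w_0)\ne0$, and suppose $B(w_0)=0$. Then $g'(w_0)=0$, and also $dz/dw=0$. Differentiating (11) gives $\gamma w_0g''(w_0)=2T$. Hence $g'<0$ at nearby real points inside the disc, which contradicts (19).

Nonnegativity of $B$ is a closed condition, and strict positivity is an open one. Hence *the admissible eigenvalues are both open and closed among the real eigenvalues*, as the parameters vary. In particular, admissibility cannot change along a continuous real branch.

Admissible eigenvalues also cannot escape to infinity. A zero $w_0=1/\eta$ with $\eta>1$ gives an atom of $\rho$ at $\eta+1/\eta$, of mass $(\eta-1/\eta)/\kappa\le1$. There is no other mass outside $[-2,2]$. Therefore

$${\rm supp}\,\rho\subset\big[-2,\sqrt{\kappa^2+4}\,\big],\qquad -2\le\mu-T\le\sqrt{\kappa^2+4}.\tag{21}$$

This also shows that their number is finite.

Consider first $\gamma>4b$. The spectrum lies in the discs of radius $b$ about the points $-\gamma(k-1)/2$. The first disc is separated from the others and contains one eigenvalue, which is simple and real. The other eigenvalues have real part below $-2$ and are excluded by (21). At $n=1$ the first eigenvalue is $\kappa+T$, with $\psi=1-\kappa w$, and it is admissible. The region $\gamma>4b$ is connected, so the first eigenvalue is admissible throughout it.

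Nonreal eigenvalues come in conjugate pairs. By the open and closed property and (21), the total multiplicity of the admissible eigenvalues has constant parity. It is therefore odd, and a steady state always exists.

On the indices $k>n$, the products $M_{k,k+1}M_{k+1,k}$ are positive. A positive diagonal rescaling turns this tail into a self-adjoint Jacobi matrix $M'$. The rescaling does not change the eigenvalues, because eigenvectors decay factorially. For integer $n$ we have $M_{n+1,n}=0$, so the spectrum of $M$ consists of those of the $n\times n$ block and of $M'$. Each eigenvalue of $M'$ is real, is continuous in $\gamma$, and tends to $-\infty$ as $\gamma\to\infty$. It is never admissible. This proves part 2.

It remains to treat $n\le2$. We claim that the spectrum is then real. For $n<1$ the whole matrix is symmetrizable, and the claim is clear.

For $1<n<2$ the tail $M'$ starts at $k=2$, and we choose the rescaling factor there to be $1$. Let $s_1>s_2>\dots$ be the eigenvalues of $M'$, and put

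$$m(\mu)=\big[(\mu-M')^{-1}\big]_{22}=\sum_i\frac{\omega_i}{\mu-s_i},\qquad\omega_i>0 .$$

Eliminating the tail, we see that a nonreal eigenvalue of $M$ must be a zero of

$$\Phi(\mu)=\mu-\kappa-T+(n-1)m(\mu).\tag{22}$$

At $\gamma=0$ and $\mu_0=\beta+T$, equation (17) has the solution $\psi=(1-\beta w)^n$. Its coefficients are $c_k=-d_k$ for $k\ge2$, with $d_k>0$ and $d_2=(n-1)\beta$. Restoring $\gamma>0$ lowers the diagonal. After the rescaling we therefore have

$$(\mu_0-M')d>(n-1)e_2\tag{23}$$

in every component, where $e_2$ is the first basis vector of the tail.

Pair (23) with the positive top eigenvector of $M'$. This gives $\mu_0>s_1$. Next pair it with the positive vector $(\mu_0-M')^{-1}e_2$. This gives $(n-1)m(\mu_0)<d_2=\kappa-\beta$, that is, $\Phi(\mu_0)<0$. Both pairings are legitimate, since these vectors decay factorially and $d$ grows at most exponentially.

The function $\Phi$ tends to $+\infty$ at both ends of $(s_1,\infty)$. So it has two zeros $\mu_-<\mu_+$ in this interval. Taking a second divided difference,

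$$\frac{\Phi(\mu)}{(\mu-\mu_-)(\mu-\mu_+)}=(n-1)\sum_i\frac{\omega_i}{(\mu_--s_i)(\mu_+-s_i)}\,\frac1{\mu-s_i}.\tag{24}$$

All the weights are positive, so there is no zero off the real axis. The claim follows for $1<n<2$, and by continuity for $n=1,2$.

We may now order the eigenvalues as $\mu_1\ge\mu_2\ge\dots$, with multiplicity. For each $i$, the set of $\gamma$ for which $\mu_i$ is admissible is open and closed in $(0,\infty)$. For large $\gamma$ only $\mu_1$ is admissible, so the same holds for all $\gamma$. In particular $\mu_1$ is simple, and hence analytic. This completes the proof of (C).

As a check, the block for $n=2$ gives $(\mu-\kappa-T)(\mu-\beta+\gamma/2)+1=0$. With $\mu=\kappa+T-h$, its larger root reproduces (9), which was derived independently.

We can also identify the limit of the finite system in an explicit region, for every $n$:

$$\gamma+4T>30(2+\kappa)\quad\Longrightarrow\quad j_N\to\frac\gamma2(\kappa+T-\mu),\tag{25}$$

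where $\mu$ is the only admissible eigenvalue. Indeed, in the stationary process (13) holds with lower limit $-\infty$ and with $J^0$ a GOE matrix. Every limit process is then stationary in law, solves (14), and has $\rho$ supported in $[-2,2+\kappa]$. By (15) with $\Lambda=2+\kappa$, it converges to any given steady state, so it equals that state. The bound $|x^TJx|\le\|J^0\|+\kappa$ gives convergence of the expectations.

We turn to slow couplings and the kinetic transition. Call $\eta_0>1$ *paramagnetic* if $\eta_0=T$. Call it *glassy* if

$$\eta_0+\frac{n-1}{\eta_0}=\kappa,\qquad\eta_0^2>n-1 .\tag{26}$$

**(D)** *For each paramagnetic or glassy $\eta_0$, and all sufficiently small $\gamma$, there is a steady state with $\mu=\eta_0+1/\eta_0+O(\gamma)$. It attracts nearby solutions exponentially, in the coordinates $(\eta,\xi)$ below. Hence for*

$$n>2,\qquad 2\sqrt{n-1}/n<\beta<1,\tag{27}$$

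*two attracting steady states coexist at small $\gamma$, while there is only one steady state for $\gamma>4b$.*

To prove this, write

$$g=wU_\eta e^{\xi},\qquad U_\eta=\frac{1-Tw}{(1-\eta w)(1-w/\eta)},\qquad \xi=\sum_{k\ge1}\xi_kw^k,\tag{28}$$

and use the Banach algebra norm $\|\xi\|=\sum_k|\xi_k|r^k$. In the glassy case (26) implies $\eta_0>T$, and we choose $1/\eta_0<r<\min(1,\beta)$. In the paramagnetic case we take $r=1$ and keep $\eta=T$ fixed.

Let $\Pi$ keep only the positive powers of $w$, and put $\lambda_\eta=\eta+1/\eta$. Since $(1/w-T)/U_\eta=z-\lambda_\eta$, equation (11) becomes

$$\dot\eta=\gamma f,\qquad \dot\xi=-\gamma w\partial_w\xi+2\Pi\big[(z-\lambda_\eta)(1-e^{-\xi})\big]+\gamma R,\tag{29}$$

where

$$R=\kappa wU_\eta e^\xi-w\partial_w\ln U_\eta-f\,\partial_\eta\ln U_\eta .$$

In the paramagnetic case $f=0$. In the glassy case we choose $f$ to cancel the pole of $R$ at $w=1/\eta$:

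$$f(\eta,\xi)=\kappa\,\frac{1-T/\eta}{1-\eta^{-2}}\,e^{\xi(1/\eta)}-\eta .\tag{30}$$

Then $R$ has an absolutely convergent Laurent series on $|w|=r$, has no singularity inside, and vanishes at $0$. So $f$ and $R$ are smooth in $(\eta,\xi)$ for our norm. Conditions (26) say that $f(\eta_0,0)=0$ and $\partial_\eta f(\eta_0,0)<0$.

The operator $-\gamma w\partial_w+2\Pi(z-\lambda_\eta)$ generates a semigroup of norm at most $e^{-2(\lambda_\eta-r-1/r)t}$. Near $\eta_0$ this decay rate is positive and independent of $\gamma$. The contraction principle therefore solves $\dot\xi=0$ by a function $\xi(\eta)$ whose size and Lipschitz constant are $O(\gamma)$. In the glassy case, $f(\eta,\xi(\eta))=0$ then has a unique root near $\eta_0$, at distance $O(\gamma)$.

Small deviations from this fixed point satisfy

$$\frac d{dt}|\delta\eta|\le\gamma\big(-a|\delta\eta|+C\|\delta\xi\|\big),\qquad\frac d{dt}\|\delta\xi\|\le-a\|\delta\xi\|+C\gamma|\delta\eta|,\tag{31}$$

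with $a,C>0$ independent of $\gamma$. The factor $\gamma$ in the last term appears because $\xi=O(\gamma)$ at the fixed point. For small $\gamma$, the quantity $|\delta\eta|+\frac a{2C}\|\delta\xi\|$ thus decays exponentially. In the paramagnetic case $\delta\eta=0$, and only the second inequality is needed.

We must still check that the fixed point comes from a probability measure. Move $n$ to $1$ with $\eta_0$ fixed, adjusting $\kappa$ by (26) in the glassy case. For small $\gamma$ the construction is uniform and continuous along this path, so it gives a continuous real branch of eigenvalues of $M$. At $n=1$ the fixed point is $\eta=\eta_0$, $\xi=0$. This is the admissible solution $g=w/(1-\kappa w)$, so the whole branch is admissible.

Under (27), both a paramagnetic and a glassy $\eta_0$ exist, and they are different. Together with (C), this proves (D).

The rate $\gamma$ enters neither the Hamiltonian nor the temperatures, so this transition is purely kinetic. For $n=3$ we can locate a critical point exactly. With $v=\mu+\gamma-\beta$, the $3\times3$ block gives

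$$(2\beta+T+\gamma-v)\big(2v^2-(\beta+\gamma)v+1\big)=4v .\tag{32}$$

Comparing coefficients with a perfect cube, we find a triple root at

$$2v^2=1+4^{1/3},\qquad\beta+\frac1\beta=6v(v^2-1),\qquad\beta+\gamma=6v-4v^3 .\tag{33}$$

Thus $\beta\approx0.9362$ and $\gamma\approx0.00238$. At this point $\psi=\prod_{i=1}^3(1-\theta_iw)$, where, with rounded coefficients, the $\theta_i$ are the roots of

$$\theta^3-2.80862\,\theta^2+2.53552\,\theta-0.74307 .$$

This polynomial alternates in sign at $\theta=0,\ 0.76,\ 1,\ 2$, so its roots are positive. Then $g=\sum_i(\theta_i/\kappa)\,w/(1-\theta_iw)$ satisfies (19). All nearby real roots of (32) are therefore steady states, and three of them merge at (33).

We can now compare with [3]. In the glassy case define $q$ by $1/\eta_0=\beta(1-q)$. Then the equation in (26) becomes $\beta^2(1-q)(1+(n-1)q)=1$, which is the replica symmetric equation (13) of [3]. In the paramagnetic case put $q=0$. In both cases

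$$j=\frac{\gamma\beta}2(n-1)(1-q^2)+O(\gamma^2).\tag{34}$$

Near the glassy state, after the fast relaxation of $\xi$, the system (29) reduces to

$$\dot\eta=\gamma\,\frac{\kappa-\eta-(n-1)/\eta}{1-\eta^{-2}}+O(\gamma^2).\tag{35}$$

So a simplified dynamics in one variable does exist, and it needs no auxiliary temperature. The variable describes the isolated eigenvalue $\eta+1/\eta$ of the coupling matrix.

Some questions remain open. We have not proved that every solution of (11) tends to a steady state. For this reason, convergence of the finite-size stationary current to (16) is established only in equilibrium ($n=1$), for $n=2$, and in the region (25). In the coexistence region we have not determined which state dominates at finite $N$ and infinite time. The isolated system of [3], and models with $p>2$, are not covered here.

**Acknowledgements**

The intertwining property behind (5) is classical; see [10]. The resolvent calculation (12) follows the standard method for matrix diffusions [11,12], and a resolvent generating function was used for spherical gradient flow with a fixed matrix in [14]. The polynomial solutions at integer $n$ are an instance of quasi-exact solvability [15]. The static distinction between $n\le2$ and $n>2$ is known from [3,4].
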